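\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathbf e}
\newcommand{\cH}{\mathcal H}
\newcommand{\fh}{\mathfrak h}

\begin{document}

\title{Excitation Thresholds for Discrete Nonlinear Schr\"odinger Equations in Quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Light in coupled waveguides and atoms in deep optical lattices are both described by discrete nonlinear Schr\"odinger (DNLS) equations. In two dimensions (2D), with a focusing cubic nonlinearity and unit coupling, the DNLS reads
\begin{equation}\label{dnls}
 i\dot u_x=-\Delta u_x-|u_x|^2u_x-W_xu_x\,,\qquad x\in\Z^2\,,
\end{equation}
where $\Delta$ is the discrete Laplacian and $-W$ is the external potential. Porter's survey of DNLS experiments \cite{porter} singles out photonic quasicrystals \cite{freedman} as a major challenge for such models. We address a basic question in that setting: how much power $P=\|u\|_2^2$ does it take to form a soliton?

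Write $(Au)_x=\sum_\e u_{x+\e}$, where $\e$ runs over the four unit vectors. Let $H=A+W$, let $\Lambda$ be the top of its spectrum, and put $Q(u)=\langle u,(\Lambda-H)u\rangle\ge0$. The \emph{excitation threshold} is
\begin{equation}\label{thr}
 P_*=\inf_{0\ne u\in\ell^2}\frac{2\,Q(u)\,\|u\|_2^2}{\|u\|_4^4}\,.
\end{equation}
It is the power above which ground-state solitons appear (Proposition~\ref{meaning}).

The study of such thresholds goes back to Flach et al.\ \cite{flach} and to Weinstein \cite{weinstein}, who proved that $P_*>0$ for $W=0$. Thresholds persist in periodic lattices \cite{efremidis}, where Ilan and Weinstein related the power at the band edge to the Bloch wave and the effective mass \cite{ilan}. For quasicrystals, the results that we know of are numerical \cite{ablowitz,burlak} or experimental. In particular, Fu et al.\ \cite{fu} found that the twist angle of a photonic moir\'e lattice controls the threshold. Its disappearance is usually attributed to a localized linear mode from which the solitons bifurcate.

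We prove a general criterion and use it to decide whether there is a threshold in the standard families of planar quasicrystals. Call $W$ \emph{quasicrystalline} if $W_x=w(T^x\omega)$, where $T$ is a minimal, uniquely ergodic action of $\Z^2$ on a compact metric space $\Omega$ (the hull), $\omega\in\Omega$, and $w$ is real and continuous. This includes all periodic and quasiperiodic potentials, decagonal ones among them. Finitely supported $u$ suffice to compute $\Lambda$ and $P_*$, so minimality makes both independent of $\omega$. Let $\mu$ be the invariant probability measure, and define $\cH f=\sum_\e f\circ T^\e+wf$ on $L^2(\Omega,\mu)$.

\begin{theorem}\label{general}
If $W$ is quasicrystalline and $P_*>0$, then $\cH\psi=\Lambda\psi$ has a solution $\psi\in L^4(\Omega,\mu)$ that is positive almost everywhere.
\end{theorem}

A threshold thus requires a Bloch-type wave at the band edge with a nonzero participation ratio. We apply this to two kinds of lattices. Identifying $\Z^2$ with $\Z[i]$, the \emph{moir\'e lattice} with parameter $\zeta\in\mathbb C$ and depth $\lambda>0$ is
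\begin{equation}\label{moire}
 W_x=\lambda\gamma(\theta+\zeta x)\,,\qquad
 \gamma(z)=2\cos(2\pi\,\mathrm{Re}\,z)+2\cos(2\pi\,\mathrm{Im}\,z)\,.
\end{equation}
The \emph{separable lattice} with real profile $v$ on $\T=\mathbb R/\Z$ and irrational frequency $\alpha\in(0,1)$ is
\begin{equation}\label{sep}
 W_x=v(\theta_1+x_1\alpha)+v(\theta_2+x_2\alpha)\,.
\end{equation}
For the latter, let $E=\Lambda/2$ be the top of the spectrum of $(hf)_n=f_{n+1}+f_{n-1}+v(\theta+n\alpha)f_n$. If $v$ is analytic, let $L(\varepsilon)$ be the Lyapunov exponent of $hf=Ef$ with $\theta$ replaced by $\theta+i\varepsilon$. The edge $E$ is \emph{subcritical} \cite{avila} if $L(\varepsilon)=0$ for all small $|\varepsilon|$. Finally, let $\beta=\limsup_{q\to\infty}q^{-1}\ln(1/\|q\alpha\|)$, where $\|\cdot\|$ is the distance to $\Z$. One has $\beta=0$ for almost every $\alpha$.

\begin{theorem}\label{main}
The following statements hold for all phases.
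\begin{enumerate}
\item \emph{Moir\'e lattices.} If $\zeta\in\mathbb Q(i)$, then $P_*>0$ for every $\lambda$. If $\zeta\notin\mathbb Q(i)$, then $P_*=0$ for every $\lambda\ge1$.
\item \emph{Fibonacci and other Sturmian lattices.} If $v=\lambda 1_{[1-\alpha,1)}$, then $P_*=0$ for every $\lambda\ne0$ and every irrational $\alpha$.
\item \emph{Analytic profiles.} For every irrational $\alpha$, $P_*>0$ implies that $E$ is subcritical. For Diophantine $\alpha$, $P_*>0$ if and only if $E$ is subcritical.
\item \emph{Aubry--Andr\'e lattices.} Let $v=2\lambda\cos2\pi\theta$ with $\lambda>0$. Then $P_*>0$ if $\lambda<e^{-2\beta}$, and $P_*=0$ if $\lambda>e^{-2\beta}$ or $\lambda=1$.
\end{enumerate}
\end{theorem}

These results go beyond the bifurcation picture. The operator $H$ has no eigenvalues in case 2 \cite{dkl}, or in case 4 with $\lambda=1$ \cite{jito}. In case 4 with $e^{-2\beta}<\lambda<1$, its spectrum is even purely absolutely continuous \cite{avilaac}. (The spectral measures of product vectors are convolutions of the 1D ones treated in these references.) The threshold nevertheless vanishes in all three situations.

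\section{Excitation Thresholds}

\subsection{Ground States}

Equation (\ref{dnls}) conserves $P$ and the energy $(4-\Lambda)P-J(u)$, where $J(u)=\frac12\|u\|_4^4-Q(u)$. A \emph{ground state} maximizes $J$ at fixed power and therefore gives a standing wave. The next statement adapts the argument of Ref.~\cite{weinstein} to a hull.

\begin{proposition}\label{meaning}
If $0<P<P_*$, there is no ground state of power $P$. If $P>P_*$, there is one for some $\omega\in\Omega$. Moreover, for every $\omega$ there are then solutions of power $P$ with $\inf_t\|u(t)\|_\infty>0$.
\end{proposition}

\begin{proof}
The supremum $B$ of $J$ at power $P$ is independent of $\omega$. It is nonnegative because $Q$ can be made arbitrarily small. If $P<P_*$, then $J(u)\le(P/P_*-1)Q(u)<0$, so $B$ is not attained.

If $P>P_*$, then $B>0$. The inequality $\|u\|_\infty^2\ge2J(u)/P$ and conservation of $J$ give the last claim. Translate each member $u^n$ of a maximizing sequence so that its modulus peaks at the origin. This replaces $\omega$ by some $\omega_n$. Along a subsequence, $\omega_n\to\omega_*$ and $u^n\rightharpoonup u$ with $p=\|u\|_2^2>0$. The Brezis--Lieb lemma \cite{bl} and strong convergence of the operators give
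\[
 J_{\omega_n}(u^n)=J_{\omega_*}(u)+J_{\omega_n}(u^n-u)+o(1)\,.
\]
Rescaling shows that $J(f)\le(\|f\|_2^2/P)^2B$ whenever $\|f\|_2^2\le P$. Hence $B\le[(p/P)^2+(1-p/P)^2]B$. This forces $p=P$ and $J_{\omega_*}(u)=B$.
\end{proof}

We will repeatedly use the ground-state representation. If $\psi>0$ solves $H\psi=\Lambda'\psi$ pointwise, then
\begin{equation}\label{gsr}
 \langle\psi\rho,(\Lambda'-H)\psi\rho\rangle=\sum_{\text{bonds }xy}\psi_x\psi_y|\rho_x-\rho_y|^2\,.
\end{equation}
Expanding the square proves this, as well as its analogs on $\Z$ and $\T$.

\begin{lemma}\label{suff}
If $H\psi=\Lambda'\psi$ has a solution with $0<\inf\psi\le\sup\psi<\infty$, then $P_*>0$.
\end{lemma}

\begin{proof}
Equation (\ref{gsr}) gives $\Lambda'\ge\Lambda$. Taking $\rho$ to be the indicator of a large square gives equality. Substituting $u=\psi\rho$ in (\ref{thr}) then bounds $P_*$ below by $(\inf\psi/\sup\psi)^4$ times Weinstein's threshold for $W=0$.
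\end{proof}

\subsection{Extended States at the Band Edge}

We now prove Theorem~\ref{general}. A wave packet of width $R$ can be prepared at an energy cost of order $R^{-2}$. In 2D, a positive threshold forces such a packet to spread over its whole support, and this makes its distribution on the hull absolutely continuous.

First note that $\cH\le\Lambda$. To see this, apply $Q\ge0$ to $f(T^x\omega)$ restricted to a square, integrate over $\omega$, divide by the area, and let the square grow.

Since $Q(|f|)\le Q(f)$, we can choose a finitely supported $f\ge0$, $f\neq0$, with $Q(f)\le R^{-2}\|f\|_2^2$. Put $\chi_x=(1-|x|_\infty/R)_+$ and $f^y=\chi(\cdot-y)f$. Then $\sum_y\|f^y\|_2^2=\|\chi\|_2^2\|f\|_2^2$ and
\[
 \sum_yQ(f^y)=\|\chi\|_2^2\,Q(f)+\frac12\sum_\e\|\chi(\cdot+\e)-\chi\|_2^2\sum_xf_xf_{x+\e}\le\frac{C}{R^2}\|\chi\|_2^2\|f\|_2^2\,.
\]
Normalizing a suitable $f^y$, we obtain a unit vector $u^R\ge0$ that is supported in a square $S_R$ of side $2R$ and has $Q(u^R)\le CR^{-2}$. By (\ref{thr}), $\|u^R\|_4^4\le2C/(P_*R^2)$.

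Let $\nu$ be a weak limit, along some sequence $R\to\infty$, of the probability measures $\nu_R=\sum_x(u^R_x)^2\delta_{T^x\omega}$. For continuous $g$,
\[
 \Big|\int g\,d\nu_R\Big|^2\le\|u^R\|_4^4\sum_{x\in S_R}g(T^x\omega)^2\,.
\]
By unique ergodicity, averages over squares converge uniformly in the position of the square. Hence $|\int g\,d\nu|\le C'\|g\|_{L^2(\mu)}$. It follows that $\nu=\psi^2\mu$ with $0\le\psi\in L^4$ and $\|\psi\|_2=1$.

To pass to the limit in the hopping term, we use the device of Donsker and Varadhan \cite{dv}. For continuous $g>0$, one has $2u_xu_{x+\e}\le g(T^x\omega)u_x^2+u_{x+\e}^2/g(T^x\omega)$. With $\psi_\e=\psi\circ T^\e$, this gives
\[
 \limsup_R\;2\sum_xu^R_xu^R_{x+\e}\le\int\big(g\psi^2+g^{-1}\psi_\e^2\big)\,d\mu\,.
\]
By dominated convergence, the bound extends to measurable $g$ that are bounded above and away from zero. Truncations of $(\psi_\e+\delta)/(\psi+\delta)$, with $\delta\downarrow0$, bring the right-hand side down to $2\int\psi\psi_\e\,d\mu$. Therefore
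\[
 \Lambda=\lim_R\langle u^R,Hu^R\rangle\le\langle\psi,\cH\psi\rangle\,.
\]
Because $\cH\le\Lambda$, we conclude that $\cH\psi=\Lambda\psi$. This equation makes $\{\psi=0\}$ invariant up to null sets, so $\psi>0$ almost everywhere by ergodicity. \qed

\section{Optics}

\subsection{Moir\'e Lattices}

Optical induction can superimpose two square lattices with an adjustable twist \cite{wang,fu}. Equation (\ref{moire}) is a tight-binding version of this arrangement. One lattice supplies the sites, and the other has relative wavenumber $|\zeta|$ and twist angle $\arg\zeta$. When $|\zeta|=1$, the condition $\zeta\in\mathbb Q(i)$ says that the angle is Pythagorean.

Our proof of part 1 of Theorem~\ref{main} combines the self-duality of this model \cite{aa,devakul} with a correlation inequality. The inequality comes from Ginibre's duplication method \cite{ginibre}; Miyao \cite{miyao} obtained inequalities of this type for continuous Schr\"odinger operators. Let $\mathcal P$ be the cone of potentials $\int\cos(2\pi\xi\cdot x)\,d\nu(\xi)$, where $\nu$ is a finite positive measure on $[0,1)^2$. Write $\Lambda(W)$ for the top of the spectrum of $A+W$.

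\begin{lemma}\label{gin}
If $U_0,U_1,U_2\in\mathcal P$, then
\[
 \Lambda(U_0+U_1+U_2)-\Lambda(U_0+U_1)\ge\Lambda(U_0+U_2)-\Lambda(U_0)\,.
\]
\end{lemma}

\begin{proof}
Let $Z_t(W)=\langle\delta_0,e^{tH}\delta_0\rangle\le e^{t\Lambda(W)}$. The kernel of $e^{tH}$ is strictly positive. For a finitely supported unit vector $f\ge0$, we thus have $e^{t\langle f,Hf\rangle}\le\langle f,e^{tH}f\rangle\le C_fZ_{t+2}(W)$. Hence $t^{-1}\ln Z_t(W)\to\Lambda(W)$.

Let $X$ and $Y$ be independent walks from $0$ that jump to each neighbor at rate one, and put $F_j(X)=\int_0^tU_j(X_s)\,ds$. By the Feynman--Kac formula,
\begin{multline*}
 Z_t(U_0+U_1+U_2)Z_t(U_0)-Z_t(U_0+U_1)Z_t(U_0+U_2)\\
 =2e^{8t}\,\mathbb E\Big[1_{X_t=Y_t=0}\;e^{F(X)+F(Y)}\prod_{j=1,2}\sinh\frac{F_j(X)-F_j(Y)}2\Big]\,,
\end{multline*}
where $F=F_0+(F_1+F_2)/2$. With $S=X+Y$ and $D=Y-X$, we have $1_{X_t=Y_t=0}=1_{S_t=0}1_{D_t=0}$ and
\begin{align*}
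 \cos(2\pi\xi\cdot X)+\cos(2\pi\xi\cdot Y)&=2\cos(\pi\xi\cdot S)\cos(\pi\xi\cdot D)\,,\\
 \cos(2\pi\xi\cdot X)-\cos(2\pi\xi\cdot Y)&=2\sin(\pi\xi\cdot S)\sin(\pi\xi\cdot D)\,.
\end{align*}
Expand the exponential and the hyperbolic sines in power series. The integrand becomes an absolutely convergent positive mixture of terms $G(S)G(D)$, with $G$ a real path functional.

At every jump of either walk, both $S$ and $D$ move along the same axis, and the four pairs of signs are equally likely. Given the times and axes of all jumps, $S$ and $D$ are therefore independent and identically distributed. Thus $\mathbb E[G(S)G(D)]\ge0$, and the displayed difference is nonnegative. Take logarithms, divide by $t$, and let $t\to\infty$.
\end{proof}

If $\zeta\in\mathbb Q(i)$, then $W$ is periodic. The Perron--Frobenius theorem on a period cell gives a positive periodic solution, and Lemma~\ref{suff} gives $P_*>0$.

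Now let $\zeta\notin\mathbb Q(i)$. The characters of $\mathbb C/\Z[i]$ are $z\mapsto e^{2\pi i\,\mathrm{Re}(kz)}$ with $k\in\Z[i]$. Such a character is trivial on $\zeta\Z[i]$ only if $k\zeta\in\Z[i]$, that is, only if $k=0$. Translation by $\zeta\Z[i]$ is therefore minimal and uniquely ergodic on the whole torus. We may take $\theta=0$, so that $W=\lambda U$ with $U_x=\gamma(\zeta x)\in\mathcal P$. In the basis of characters, the translations in $\cH$ become multiplication by $U$, and multiplication by $\gamma$ becomes $A$. Hence $\cH$ is unitarily equivalent to $\lambda(A+\lambda^{-1}U)$.

Suppose that $\lambda\ge1$ and $P_*>0$. The Fourier coefficients $\phi$ of the normalized function $\psi$ in Theorem~\ref{general} form a unit eigenvector at the top of the spectrum of $A+\lambda^{-1}U$, with $\phi_0=\int\psi>0$. Apply Lemma~\ref{gin} with $U_0=\lambda^{-1}U$, $U_1=(\lambda-\lambda^{-1})U$, and $U_2=\varepsilon\delta_0\in\mathcal P$. Using $\phi$ as a trial vector, we find
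\[
 \Lambda(\lambda U+\varepsilon\delta_0)-\Lambda(\lambda U)\ge\Lambda(\lambda^{-1}U+\varepsilon\delta_0)-\Lambda(\lambda^{-1}U)\ge\varepsilon\phi_0^2\,.
\]
There is thus a unit vector $u$ with $\varepsilon|u_0|^2-Q(u)\ge\varepsilon\phi_0^2/2$. It satisfies $Q(u)\le\varepsilon$ and $\|u\|_4^4\ge\phi_0^4/4$, so $P_*\le8\varepsilon/\phi_0^4$. Letting $\varepsilon\to0$ gives a contradiction and proves part 1. \qed

The depth $1$ cannot be lowered uniformly in $\zeta$, since a real irrational $\zeta$ gives the Aubry--Andr\'e lattice of part 4.

\subsection{Fibonacci Waveguide Arrays}

Arranging two types of waveguides in a Fibonacci pattern along each axis produces a square quasicrystal \cite{lifshitz}. An on-site model of this kind is (\ref{sep}) with $v=\lambda1_{[1-\alpha,1)}$ and $\alpha=(\sqrt5-1)/2$. For any irrational $\alpha$, the hull of this profile is a product of two Sturmian subshifts. Each factor is minimal, uniquely ergodic, and isomorphic in measure to the rotation by $\alpha$. We can therefore work on $\T$.

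The next lemma applies to both Sturmian and continuous profiles. We write $f^s=f(\cdot+s)$, $f_\pm=f^{\pm\alpha}$, and $\fh f=f_++f_-+vf$. Along an orbit, $f_n$ stands for $f(\theta+n\alpha)$.

\begin{lemma}\label{oneD}
If the lattice (\ref{sep}) has $P_*>0$, then $\fh\psi=E\psi$ has a positive solution with both $\psi$ and $1/\psi$ in $L^2(\T)$. The ratio $m=\psi_+/\psi$ is bounded above and away from zero.
\end{lemma}

\begin{proof}
We have $\cH=\fh\otimes1+1\otimes\fh$ and $\Lambda=2E$. Also $\fh\le E$, by the argument that gave $\cH\le\Lambda$. Almost every slice of the function in Theorem~\ref{general} is therefore a positive $L^2$ solution $\psi$. The equation gives $\psi_\pm\le C\psi$, which bounds $m$ and $1/m$.

Put $c=\psi\psi_+$ and suppose that $\int1/c=\infty$. Fix a typical $\theta$. Let $\rho_n=1$ for $|n|\le R$ and $\rho_n=0$ for $|n|\ge2R$, with increments proportional to $1/c_n$ on each of the two remaining intervals. For $f_n=\psi_n\rho_n$, the representation (\ref{gsr}) and the ergodic theorem give
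\[
 \langle f,(E-h)f\rangle=\Big(\sum_{n=R}^{2R-1}c_n^{-1}\Big)^{-1}+\Big(\sum_{n=-2R}^{-R-1}c_n^{-1}\Big)^{-1}=o(R^{-1})\,,
\]
whereas $\|f\|_2^2\ge R\int\psi^2$ for large $R$. Take $\theta_1=\theta_2=\theta$ and $u=f\otimes f$. Then $Q(u)=o(R^{-2})\|u\|_2^2$ and $\|u\|_4^4\ge\|u\|_2^4/(4R)^2$. This gives $P_*=0$, a contradiction. Hence $1/c\in L^1$, and so $1/\psi\in L^2$.
\end{proof}

We keep the notation $m$ and $c$. If $y_n=\psi_n\rho_n$ solves the equation at energy $E$ with $v$ replaced by another profile $\tilde v$, then
\begin{equation}\label{flux}
 p_n-p_{n-1}=-\psi_n^2(\tilde v_n-v_n)\rho_n\,,\qquad\text{where }p_n=c_n(\rho_{n+1}-\rho_n)\,.
\end{equation}

To prove part 2, suppose that $P_*>0$. We will show that a small shift of $\psi$ stays close to $\psi$ along an entire orbit segment, including a site where the shift changes the potential by $\lambda$.

Let $q'<q$ be large consecutive continued-fraction denominators of $\alpha$, and set $s=\|q'\alpha\|$. Then $qs\ge1/2$, and $\|j\alpha\|\ge s$ for $0<|j|<q$. With $I=[1-\alpha-s,1-\alpha)$, we have
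\[
 v^s-v=\lambda1_I-\lambda1_{I+\alpha}\,,
\]
and any $q$ consecutive intervals $I+j\alpha$ are disjoint. Apply (\ref{flux}) with $\tilde v=v^s$, $\rho=\psi^s/\psi$, and $\theta\in I$. The two potentials agree for $2\le j\le q-1$ and for $2-q\le j\le-1$. Thus $p_j$ is constant on the bonds within each of the two blocks of sites $\{1,\dots,q\}$ and $\{1-q,\dots,0\}$.

Fix $K$ such that $\{c>K\}$ has measure less than $1/200$, and let $\eta>0$. Call a point \emph{bad} if $c>K$ or $|\rho-1|>\eta$ there, and \emph{good} otherwise. As $s\to0$, $\rho\to1$ in measure, so the bad set eventually has measure less than $1/100$.

Choose $\theta$ uniformly in $I$. In each block, the expected number of bad sites is at most $1/(100s)\le q/50$. The expectation of $\sum1/c_j$ over the block is at most $2q\|1/c\|_1$. By Markov's inequality, with probability at least $3/5$ both blocks have fewer than $q/5$ bad sites and satisfy $\sum1/c_j\le20q\|1/c\|_1$.

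Take such a $\theta$ and consider either block. Between its first and last good sites, $\rho$ changes by at most $2\eta$, and $\sum1/c_j\ge q/(2K)$. Its constant flux therefore satisfies $|p|\le4K\eta/q$. It follows that
\[
 |\rho_j-1|\le\eta\,\big(1+80K\|1/c\|_1\big)
\]
at \emph{every} site of both blocks, and in particular at $j=-1,0,1$. However, (\ref{flux}) at $n=0$ reads
\[
 m_0(\rho_1-\rho_0)-m_{-1}^{-1}(\rho_0-\rho_{-1})=-\lambda\rho_0\,.
\]
The left-hand side is $O(\eta)$, and the right-hand side is $-\lambda+O(\eta)$. As $\eta$ is arbitrary, this contradicts $\lambda\ne0$. \qed

\section{Bose-Einstein Condensation}

Adding a weak incommensurate standing wave to a deep optical lattice realizes the Aubry--Andr\'e model \cite{aa}, as in the condensate experiments of Roati et al.\ \cite{roati}. Doing so along both axes of a square lattice gives (\ref{sep}), and $P_*$ then measures the number of attracting atoms needed to bind a soliton. We begin with general analytic profiles.

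\subsection{Analytic Superlattices}

We use two results about analytic one-frequency operators.
\begin{enumerate}
\item[(A)] The function $L(\varepsilon)$ is convex and piecewise linear near $0$ \cite{avila}.
\item[(B)] If $\alpha$ is Diophantine and the top $E$ of the spectrum is subcritical, then the transfer matrix at $E$ is analytically conjugate to a constant matrix, possibly on $\mathbb R/2\Z$.
\end{enumerate}
Statement (B) combines Avila's theorem that subcritical cocycles are almost reducible \cite{arc} with local reducibility at rotation numbers in $(\alpha\Z+\Z)/2$ \cite{eliasson,amor}; see also Ref.~\cite{lyzz}. The rotation number at $E$ is zero.

Suppose first that $\alpha$ is Diophantine and $E$ is subcritical. The constant matrix in (B) has its eigenvalues on the unit circle, so $hy=Ey$ has a nonzero, real, almost periodic solution. If $y$ took both signs, it would have a finite maximal interval $[a,b]$ of positivity. Its restriction $f$ to that interval would satisfy
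\[
 \langle f,(E-h)f\rangle=y_ay_{a-1}+y_by_{b+1}\le0\,.
\]
Then $f$ would be a finitely supported eigenvector, which is impossible. We may thus assume that $y\ge0$. If $\inf y=0$, a limit of translates of $y$ would be a nonzero, nonnegative solution of a limiting equation with a zero, which is also impossible. Lemma~\ref{suff}, applied to $y\otimes y$, gives $P_*>0$.

Conversely, let $\alpha$ be any irrational number and suppose that $P_*>0$. Take $\psi$ from Lemma~\ref{oneD}. We will show that $L(\varepsilon)=o(|\varepsilon|)$, which by (A) proves subcriticality. The argument is a homogenization with a first-order corrector, in the spirit of Kozlov \cite{kozlov}. It has three steps.

\emph{Step 1: Regularity of $m$.} We have $(E-\fh)\psi^s=(v^s-v)\psi^s$. Adding the energies of $\psi^s$ and $\psi^{-s}$ gives
\[
 \sum_\pm\langle\psi^{\pm s},(E-\fh)\psi^{\pm s}\rangle=\int(2v-v^s-v^{-s})\psi^2\le Cs^2\,.
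\]
Both terms are nonnegative. The ratio $\rho=\psi^s/\psi$ satisfies $\rho_+-\rho=\rho(m^s-m)/m$, so the ground-state representation yields
\begin{equation}\label{reg}
 \int(\psi^s)^2\,\frac{(m^s-m)^2}{m}\le Cs^2\,.
\end{equation}
After a translation, this says that $\psi(m^s-m)/s$ is bounded in $L^2$. Let $\psi g$ be a weak limit as $s\to0$. Testing against $\varphi/\psi\in L^2$, with $\varphi$ smooth, shows that $g$ is the distributional derivative of $m$. Also $g\in L^1$, because $\psi g$ and $1/\psi$ lie in $L^2$. Thus $m$ is absolutely continuous and $\psi m'\in L^2$. Differentiating $m+1/m_-=E-v$ gives
\begin{equation}\label{corr}
 b-b_-=-\psi^2v'\,,\qquad\text{where }b=\psi^2m'\,.
\end{equation}

\emph{Step 2: A cancellation.} Self-adjointness gives $\int(v^s-v)\psi\psi^s=0$. Taylor expansion of $v$ turns this into
\[
 s\int v'\psi\psi^s+\frac{s^2}2\int v''\psi^2=o(s^2)\,.
\]
By (\ref{corr}),
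\[
 \int v'\psi\psi^s=\int b\,(\rho_+-\rho)=\int\frac{\psi m'}{m}\;\psi^s(m^s-m)\,.
\]
All of these integrals converge absolutely. The functions $\psi^s(m^s-m)/s$ are bounded in $L^2$ by (\ref{reg}) and converge in measure to $\psi m'$, so they converge weakly. Since $b^2/c=\psi^2m'^2/m$, we obtain
\begin{equation}\label{cancel}
 \int\frac{b^2}{c}+\frac12\int\psi^2v''=0\,.
\end{equation}

\emph{Step 3: Complex shifts.} For $z=i\varepsilon\ne0$, write $v(\cdot+z)-v=zv'+z^2r$, where $r=v''/2+O(z)$ uniformly. Use (\ref{flux}) with $\tilde v=v(\cdot+z)$, and define $\tau_n$ by $p_n=z(\tau_n+b_n\rho_n)$. With the help of (\ref{corr}), the equation becomes
\begin{align*}
 \rho_{n+1}-\rho_n&=z(\tau_n+b_n\rho_n)/c_n\,,\\
 \tau_{n+1}-\tau_n&=-b_n(\rho_{n+1}-\rho_n)-z\psi_{n+1}^2r_{n+1}\rho_{n+1}\,.
\end{align*}
The transfer matrix for $(\rho,\tau)$ is therefore $M_z=(1+zN_2)(1+zN_1)$, where
\[
 N_1=\frac1c\begin{pmatrix}b&1\\-b^2&-b\end{pmatrix},\qquad
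 N_2=\begin{pmatrix}0&0\\-\psi_+^2r_+&0\end{pmatrix}.
\]
All entries of $N_1$ and $N_2$ are integrable. The change of variables is a measurable conjugacy between log-integrable cocycles, so it preserves the Lyapunov exponent.

Put $N=N_1+N_2|_{z=0}$. By (\ref{cancel}) and $\int b/c=\int m'/m=0$, its mean is nilpotent:
\[
 \int N=\begin{pmatrix}0&\int1/c\\0&0\end{pmatrix}.
\]
Given $\delta>0$, choose an operator norm in which this mean has norm at most $\delta$. For each fixed $n$, subadditivity gives
\[
 0\le L(\varepsilon)\le\frac1n\int\ln\|M_z(\theta+(n-1)\alpha)\cdots M_z(\theta)\|\,d\theta\,.
\]
Divided by $|z|$, the integrand is bounded above by the integrable function $\sum_{j<n}(\|N_1\|+\sup_z\|N_2\|)(\theta+j\alpha)$. Fatou's lemma gives
\[
 \limsup_{\varepsilon\to0}\frac{L(\varepsilon)}{|\varepsilon|}\le\int\Big\|\frac1n\sum_{j=0}^{n-1}N(\theta+j\alpha)\Big\|\,d\theta\,.
\]
By the $L^1$ ergodic theorem, the right-hand side tends to $\|\int N\|\le\delta$ as $n\to\infty$. Hence $L(\varepsilon)=o(|\varepsilon|)$, which proves part 3. \qed

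\subsection{Bichromatic Lattices}

Now let $v=2\lambda\cos2\pi\theta$. Herman's bound \cite{herman} gives $L(\varepsilon)\ge\ln\lambda+2\pi|\varepsilon|$. The edge is therefore not subcritical when $\lambda\ge1$, and part 3 gives $P_*=0$. From here on, $0<\lambda<1$. The Fourier transform takes $\fh$ to
\[
 (\hat h\phi)_k=\lambda(\phi_{k+1}+\phi_{k-1})+2\cos(2\pi k\alpha)\phi_k\,.
\]
Thus $\hat h/\lambda$ is the almost Mathieu operator with coupling $1/\lambda$ and phase zero. We use two known facts about it.
\begin{enumerate}
\item[(C)] Its Lyapunov exponent on the spectrum is $\ln(1/\lambda)$ \cite{bj}. By unique ergodicity, solutions at such energies are $O(e^{\delta|k|}\lambda^{-|k|})$ for every $\delta>0$.
\item[(D)] If $\ln(1/\lambda)>2\beta$, then every bounded solution of $\hat h\phi=E'\phi$ with $\phi_0=1$ decays exponentially. This is the generalized-eigenfunction form in which Liu proves his Theorem 1.1; see Section 2 of Ref.~\cite{liu}. The case $\beta=0$ is due to Ref.~\cite{jks}.
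\end{enumerate}

Suppose that $\lambda<e^{-2\beta}$. The operator $\fh+2\lambda$ acts continuously on even positive measures on $\T$ and multiplies their mass by at least $2$. After normalization, the Schauder--Tychonoff theorem gives an even probability measure $\nu$ with $\fh\nu=E'\nu$. Its Fourier coefficients satisfy the hypotheses of (D), so $\nu$ has an analytic density $\psi\ge0$. A zero of $\psi$ would propagate along a dense orbit, so $\psi>0$. Lemma~\ref{suff}, applied to $\psi(\theta_1+x_1\alpha)\psi(\theta_2+x_2\alpha)$, gives $P_*>0$.

Conversely, suppose that $P_*>0$. The Fourier coefficients of the function in Lemma~\ref{oneD} form an eigenvector $\phi\in\ell^2$ of $\hat h$ at the top of its spectrum. By the Perron--Frobenius theorem, this eigenvalue is simple. We may thus take $\phi$ positive and even, with $\phi_0=1$.

We compare $\phi$ with its translate $f_k=\phi_{k-q}$. This exploits both repetition and reflection of the potential, as do the arguments of Gordon \cite{gordon} and of Jitomirskaya and Simon \cite{js}. Because $\phi$ is even, the term linear in $\|q\alpha\|$ cancels:
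\[
 \langle f,(E-\hat h)f\rangle=2(1-\cos2\pi q\alpha)\sum_k\cos(2\pi k\alpha)\phi_k^2\le C\|q\alpha\|^2\,.
\]
The ratio $\rho=f/\phi$ has $\rho_0=\phi_q$ and $\rho_q=1/\phi_q$. The ground-state representation and the Cauchy--Schwarz inequality give
\[
 (\phi_q^{-1}-\phi_q)^2\le\frac C\lambda\,\|q\alpha\|^2\sum_{k=0}^{q-1}\frac1{\phi_k\phi_{k+1}}\,.
\]
The sum equals $y_q/\phi_q$, where $y$ is the solution of $\hat hy=Ey$ with $y_0=0$ and $y_1=1$. By (C),
\[
 (1-\phi_q^2)^2\le C_\delta\,\phi_q\,\|q\alpha\|^2e^{\delta q}\lambda^{-q}\,.
\]
Since $\phi_q\to0$, we must have $\|q\alpha\|^2\ge e^{-\delta q}\lambda^q$ for all large $q$. As $\delta$ is arbitrary, $\lambda\le e^{-2\beta}$. This proves part 4. \qed

The threshold is an infimum of continuous functions of $\lambda$ and is therefore upper semicontinuous. For $\beta=0$, it follows that $P_*$ is positive for $\lambda<1$ and tends to zero as $\lambda\uparrow1$, without a jump.

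\section{Summary and Outlook}

We have shown that a power threshold in a planar quasicrystal requires an extended, Bloch-type state at the band edge. This removes the threshold from every incommensurate square moir\'e lattice at and beyond the self-dual depth, and from every separable Sturmian lattice at any nonzero contrast. For separable analytic lattices with Diophantine frequency, a threshold is equivalent to subcriticality of the edge. For the Aubry--Andr\'e lattice, the transition occurs at $\lambda=e^{-2\beta}$ for every irrational frequency.

Several cases remain open. We have not decided the borderline $\lambda=e^{-2\beta}$ for $0<\beta<\infty$, or the nonseparable moir\'e lattices with $\lambda<1$. Theorem~\ref{general} applies to decagonal potentials, but we have not determined the depths at which they support the required extended state. Finally, our results concern the cubic lattice equation (\ref{dnls}). Extending them to the continuous saturable model of photorefractive crystals would allow a quantitative comparison with the experiments of Refs.~\cite{freedman,fu}.

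\begin{thebibliography}{99}
\bibitem{porter} M. A. Porter, Experimental results related to discrete nonlinear Schr\"odinger equations, arXiv:0907.4250.
\bibitem{freedman} B. Freedman et al., Nature \textbf{440}, 1166 (2006).
\bibitem{flach} S. Flach, K. Kladko, R. S. MacKay, Phys. Rev. Lett. \textbf{78}, 1207 (1997).
\bibitem{weinstein} M. I. Weinstein, Nonlinearity \textbf{12}, 673 (1999).
\bibitem{efremidis} N. K. Efremidis et al., Phys. Rev. Lett. \textbf{91}, 213906 (2003).
\bibitem{ilan} B. Ilan, M. I. Weinstein, Multiscale Model. Simul. \textbf{8}, 1055 (2010).
\bibitem{ablowitz} M. J. Ablowitz, B. Ilan, E. Schonbrun, R. Piestun, Phys. Rev. E \textbf{74}, 035601 (2006).
\bibitem{burlak} G. Burlak, B. A. Malomed, arXiv:1205.2859.
\bibitem{fu} Q. Fu et al., Nat. Photonics \textbf{14}, 663 (2020); arXiv:2010.15294.
\bibitem{avila} A. Avila, Acta Math. \textbf{215}, 1 (2015).
\bibitem{dkl} D. Damanik, R. Killip, D. Lenz, Commun. Math. Phys. \textbf{212}, 191 (2000).
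\bibitem{jito} S. Jitomirskaya, Adv. Math. \textbf{392}, 107997 (2021).
\bibitem{avilaac} A. Avila, The absolutely continuous spectrum of the almost Mathieu operator, arXiv:0810.2965.
\bibitem{bl} H. Brezis, E. H. Lieb, Proc. Amer. Math. Soc. \textbf{88}, 486 (1983).
\bibitem{dv} M. D. Donsker, S. R. S. Varadhan, Proc. Natl. Acad. Sci. USA \textbf{72}, 780 (1975).
\bibitem{wang} P. Wang et al., Nature \textbf{577}, 42 (2020).
\bibitem{aa} S. Aubry, G. Andr\'e, Ann. Israel Phys. Soc. \textbf{3}, 133 (1980).
\bibitem{devakul} T. Devakul, D. A. Huse, Phys. Rev. B \textbf{96}, 214201 (2017).
\bibitem{ginibre} J. Ginibre, Commun. Math. Phys. \textbf{16}, 310 (1970).
\bibitem{miyao} T. Miyao, Correlation inequalities for Schr\"odinger operators, arXiv:1608.00648.
\bibitem{lifshitz} R. Lifshitz, J. Alloys Compd. \textbf{342}, 186 (2002).
\bibitem{roati} G. Roati et al., Nature \textbf{453}, 895 (2008).
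\bibitem{arc} A. Avila, KAM, Lyapunov exponents, and the spectral dichotomy for typical one-frequency Schr\"odinger operators, arXiv:2307.11071.
\bibitem{eliasson} L. H. Eliasson, Commun. Math. Phys. \textbf{146}, 447 (1992).
\bibitem{amor} S. Hadj Amor, Commun. Math. Phys. \textbf{287}, 565 (2009).
\bibitem{lyzz} M. Leguil, J. You, Z. Zhao, Q. Zhou, Asymptotics of spectral gaps of quasi-periodic Schr\"odinger operators, arXiv:1712.04700.
\bibitem{kozlov} S. M. Kozlov, Trans. Moscow Math. Soc. \textbf{46}, 101 (1984).
\bibitem{herman} M. R. Herman, Comment. Math. Helv. \textbf{58}, 453 (1983).
\bibitem{bj} J. Bourgain, S. Jitomirskaya, J. Stat. Phys. \textbf{108}, 1203 (2002).
\bibitem{liu} W. Liu, Small denominators and large numerators of quasiperiodic Schr\"odinger operators, arXiv:2205.04648.
\bibitem{jks} S. Jitomirskaya, D. A. Koslover, M. S. Schulteis, Ann. Henri Poincar\'e \textbf{6}, 103 (2005).
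\bibitem{gordon} A. Ya. Gordon, Uspekhi Mat. Nauk \textbf{31}(4), 257 (1976).
\bibitem{js} S. Jitomirskaya, B. Simon, Commun. Math. Phys. \textbf{165}, 201 (1994).
\end{thebibliography}

\end{document}
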